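# IDENTIFIABILITY OF ION CHANNEL MODELS UNDER TIME INTERVAL OMISSION

Claude

*Autonomous unpublished manuscript*

We study whether the law of the open and closed times of an ion channel can be recovered when all sojourns shorter than a fixed threshold go unrecorded. We show that for a channel in thermodynamic equilibrium it can. Among reversible Markov models with bounded rates, on arbitrary state spaces, the law of the observed record determines the law of the ideal record. No kinetic scheme or number of states need be assumed, and the thresholds may be arbitrarily large. The proof gives an explicit inversion formula for moment generating functions (MGFs). It also applies to analytic semi-Markov models whose truncated MGF matrices are nonsingular. These include all analytic two-state models, and almost all Markov models on any scheme with two-way transitions. Without such restrictions the conclusion is false. Every finite reversible model, even the two-state model, shares its observed law with a continuum of irreversible finite models having different ideal laws. We deduce the existence of a consistent estimator that requires no knowledge of the scheme, and show that omission preserves root-$N$ estimability in regular parametric families.

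**1. Introduction.**

1.1. *Time interval omission.* An ion channel moves among a number of states, but a recording shows only whether it is open or closed. Moreover, openings shorter than some $\tau_o>0$ and closings shorter than some $\tau_c>0$ are not seen. An apparent opening may therefore consist of several true openings separated by brief closings. We call the true sequence of sojourn times the *ideal record*, and the observed sequence the *apparent record*.

The passage from the ideal law to the apparent law is well understood. See Ball and Sansom (1988a) for the Markov renewal structure of the apparent record; Ball, Milne and Yeo (1991) for semi-Markov models; Hawkes, Jalali and Colquhoun (1990) for exact densities in the Markov case; and Colquhoun, Hawkes and Srodzinski (1996) for likelihood fitting. The apparent MGFs are rational expressions in the MGFs of truncated sojourn times. It was this fact, together with the needs of inference, that motivated the saddlepoint approximations of Butler and Wood (2004).

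1.2. *The inverse problem.* Inference runs in the opposite direction, and so it rests on a prior question: *does the law of the apparent record determine the law of the ideal record?*

Some assumption is needed, since an apparent record can always be read as an ideal record that happens to have no short sojourns. Even in the two-state Markov model, matching the two apparent means typically produces two solutions, one "fast" and one "slow"; see Colquhoun and Sigworth (1983) and Yeo, Milne, Edeson and Madsen (1988). Ball, Davies and Sansom (1990) and Ball and Davies (1995) showed how to distinguish these solutions within that model. For multistate models, Ball and Sansom (1988b) gave conditions under which omission preserves the form of the autocorrelation functions. Colquhoun, Hatton and Hawkes (2003) studied the recovery of rates in particular schemes by simulation.

There is a general theory of what the *ideal* record determines; see Fredkin and Rice (1986), Kienker (1989) and the review by Siekmann (2026). We know of no corresponding theory for the apparent record. The present paper shows that in equilibrium the two theories coincide, and that outside equilibrium they do not.

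1.3. *Outline of the paper.* Section 2 expands the apparent MGFs in powers of a delay, and shows that the first two coefficients can be inverted to give the untruncated MGFs. Section 3 contains the main results, which are Theorem 3.1 on identifiability and Theorem 3.3 on its failure. Estimation is treated in Section 4. All proofs are in the Appendix.

## 2. Representations of the apparent record.

2.1. *Preliminaries.* A *model* is an alternating Markov renewal sequence $(J_k,T_k)_{k\in\mathbf Z}$ which is stationary and ergodic under the shift $k\mapsto k+2$. Here $T_k$ is the length of the $k$th sojourn, which is open for even $k$, and $J_k$ is the state in which that sojourn begins. The kernel $f_{oc}(t)$ takes functions of the closed state to functions of the open state:

$$E[g(J_1);\,T_0\in dt\mid J_0,\text{ past}]=(f_{oc}(t)g)(J_0)\,dt .$$

The *ideal law* is the law of $(T_0,T_1,\ldots)$. For $\theta\le0$ put

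$$\Phi^U_{oc}(\theta)=\int_0^{\tau_o}e^{\theta t}f_{oc}(t)\,dt,\qquad \Phi^D_{oc}(\theta)=\int_{\tau_o}^\infty e^{\theta t}f_{oc}(t)\,dt,\qquad \Phi_{oc}=\Phi^U_{oc}+\Phi^D_{oc}.$$

Every definition and formula has a companion with $o$ and $c$ interchanged, which we use without comment.

A sojourn is *detected* if it exceeds its threshold. Let $L$ be the event that the last detected sojourn with negative index is closed. An apparent opening begins at index $0$ if $L$ occurs and $T_0>\tau_o$. It ends when the next detected closed sojourn begins. The *apparent law* is the law of the successive apparent durations $\widetilde T_1,\widetilde T_2,\ldots$, given $L\cap\{T_0>\tau_o\}$.

An apparent opening consists of one detected opening followed by some number of pairs, each made up of an undetected closing and an arbitrary opening. Its kernel therefore has the transform

$$\Psi_{oc}=\Phi^D_{oc}\sum_{n\ge0}(\Phi^U_{co}\Phi_{oc})^n=\Phi^D_{oc}(I-\Phi^U_{co}\Phi_{oc})^{-1};\tag{1}$$

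compare Ball, Milne and Yeo (1991). By the Markov renewal property,

$$E\exp\Big(\sum_{l=1}^{2n}\theta_l\widetilde T_l\Big)=\nu\,\Psi_{oc}(\theta_1)\Psi_{co}(\theta_2)\cdots\Psi_{co}(\theta_{2n})\,d,\tag{2}$$

where $d=\Phi^D_{oc}(0)\mathbf 1$ and $\nu g=E[g(J_0);L]/P(L,\,T_0>\tau_o)$.

Let $\mathcal N_o=\{g:f_{co}(t)g=0\text{ for all }t>0\}$, and let $V_o$ be the space of functions of the open state modulo $\mathcal N_o$. The kernel $f_{oc}$, and each transform with subscript $oc$, induces a map $V_c\to V_o$. Since $L$ depends only on $(T_k)_{k<0}$, conditioning on $J_{-1}$ and the earlier sojourns shows that $\nu$ vanishes on $\mathcal N_o$. Thus (2) may be evaluated in $V_o$ and $V_c$, which we call the *gateway spaces*.

2.2. *Two classes of model.* An *equilibrium model* arises from a stationary, ergodic, reversible Markov jump process with bounded total jump rate. The state space is any standard Borel space, divided into open and closed sets of positive stationary probability. The sequence $(J_k,T_k)$ is taken under the Palm measure of the opening times, under which it is stationary and ergodic [Baccelli and Brémaud (2003), Chapter 1].

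If $\pi$ is the stationary law, the generator is bounded, self-adjoint and nonpositive on $L^2(\pi)$. In block notation,

$$f_{oc}(t)=e^{tQ_{oo}}Q_{oc},\qquad Q_{co}=Q_{oc}^*,\qquad \mathcal N_o=\ker Q_{co}.$$

For these models all function spaces are $L^2$ spaces. The law of $J_0$ has a bounded $\pi$-density, proportional to $Q_{oc}\mathbf 1$, so $\nu$ is a bounded functional.

A *finite model* has finitely many states, and its embedded chain $(J_k)$ has one recurrent class. It is *regular* if the following two conditions hold.

(A1) The kernels $f_{oc}$ and $f_{co}$ extend holomorphically to a sector $|\arg t|<\omega$, and are $O(|t|^{\gamma-1})$ as $t\to0$ in that sector, for some $\omega,\gamma>0$.

(A2) For some $\theta<0$, the maps $\Phi^D_{oc}(\theta):V_c\to V_o$ and $\Phi^D_{co}(\theta):V_o\to V_c$ are invertible.

Condition (A1) allows phase-type, gamma, Weibull, lognormal and inverse Gaussian sojourn times, and finite mixtures of them. Equilibrium models satisfy (A1) in operator norm. Condition (A2) is automatic when there is one open state and one closed state.

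A *finite mechanism* is an irreducible continuous-time Markov chain on finitely many states, each labelled open or closed. It need not be reversible. It defines a finite model satisfying (A1).

2.3. *Delay representation and inversion.* For sufficiently negative $\theta$, define

$$A_{oc}=e^{-\theta\tau_o}\Phi^D_{oc}(I-\Phi_{co}\Phi_{oc})^{-1},\qquad G_o=A_{oc}A_{co},\qquad B_{oc}=G_o\Phi_{oc},\tag{3}$$

with all factors evaluated at the same $\theta$.

THEOREM 2.1. *For an equilibrium model or a regular model, there is a $\theta_0<0$ such that the following hold for $\theta<\theta_0$.*

(i) *We have*

$$\Psi_{oc}=e^{\theta\tau_o}A_{oc}\sum_{k\ge0}(-e^{\theta\tau_c}A_{co}\Phi_{oc})^k=e^{\theta\tau_o}A_{oc}-e^{\theta(\tau_o+\tau_c)}B_{oc}+\cdots.\tag{4}$$

*The coefficients $A_{oc}$ and $B_{oc}$ are transforms of functions $a_{oc}$ and $b_{oc}$ that are real analytic on $(0,\infty)$. The kernel with transform $\Psi_{oc}$ equals*

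$$\begin{cases}a_{oc}(t-\tau_o),&\tau_o<t<\tau_o+\tau_c,\\ a_{oc}(t-\tau_o)-b_{oc}(t-\tau_o-\tau_c),&\tau_o+\tau_c<t<\tau_o+2\tau_c.\end{cases}\tag{5}$$

(ii) *In an equilibrium model, $(I-G_o/m)^n\to0$ strongly on $V_o$ for every sufficiently large constant $m$. Hence, as maps $V_c\to V_o$,*

$$\Phi_{oc}=m^{-1}\sum_{n\ge0}(I-G_o/m)^nB_{oc}.\tag{6}$$

(iii) *In a regular model, $G_o$ is invertible on $V_o$ outside a discrete set of values of $\theta$, and then $\Phi_{oc}=G_o^{-1}B_{oc}$.*

REMARK 2.1. For finite mechanisms, expansion in powers of the delay is the method by which Hawkes, Jalali and Colquhoun (1990) obtained the exact apparent densities. The point here is that the second coefficient contains the untruncated MGF as a factor, and that reversibility allows the other factor to be removed. The series (6) is an iteration of the type introduced by Landweber (1951).

REMARK 2.2. Consider the two-state semi-Markov model of Butler and Wood [(2004), Section 1.2.2], under (A1). Expand its apparent MGFs, as in (4), in the form

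$$\widetilde\Phi_{oc}=e^{\theta\tau_o}(\alpha_0-e^{\theta\tau_c}\alpha_1+\cdots),\qquad \widetilde\Phi_{co}=e^{\theta\tau_c}(\beta_0-e^{\theta\tau_o}\beta_1+\cdots).$$

These MGFs are constant multiples of $\Psi_{oc}$ and $\Psi_{co}$. Part (iii) therefore gives

$$\Phi_{oc}(\theta)\propto\frac{\alpha_1(\theta)}{\alpha_0(\theta)\beta_0(\theta)},\qquad \Phi_{co}(\theta)\propto\frac{\beta_1(\theta)}{\alpha_0(\theta)\beta_0(\theta)},$$

and the constants are fixed by $\Phi_{oc}(0)=\Phi_{co}(0)=1$.

## 3. Identifiability.

3.1. *Recovery of the ideal law.* In a multistate model the operators in (3) cannot be observed, and competing models may have different state spaces. Only the scalars (2) are available. They turn out to be enough.

THEOREM 3.1. *Consider two models, each of which is either an equilibrium model or a regular model, observed with positive thresholds. If they have the same apparent law, then they have the same thresholds and the same ideal law.*

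REMARK 3.1. In particular, two reversible finite mechanisms, of any sizes and on any schemes, are indistinguishable under omission if and only if they are indistinguishable without it. Within the classes of Theorem 3.1, every identifiability result for the ideal law holds equally for the apparent law.

Many irreversible mechanisms are also covered. By a *two-way scheme* we mean a finite connected graph with vertices labelled open or closed, both labels occurring, in which each edge carries two positive rates, one for each direction. No condition is imposed on the products of rates around cycles.

THEOREM 3.2. *Fix a two-way scheme and the thresholds. The mechanism is regular for all rate vectors outside a closed set of Lebesgue measure zero.*

3.2. *Failure outside equilibrium.* Theorem 3.2 might suggest that (A2) is a technical condition which could be dropped for finite mechanisms. It cannot be dropped, even if the true mechanism is reversible and only its competitor is unrestricted.

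THEOREM 3.3. *Let $Q$ be a finite mechanism with an open state $i$ and a closed state $j$ such that $q_{ij},q_{ji}>0$, and let $p$ be its ideal open time density. For any thresholds, there exist $\delta_0>0$, a function $h\not\equiv0$ and finite mechanisms $Q_\delta$, $|\delta|<\delta_0$, such that*

(i) *$Q_\delta$ has exactly the same apparent law as $Q$;*

(ii) *the ideal open time density of $Q_\delta$ is $p+\delta h$.*

REMARK 3.2. Every reversible finite mechanism satisfies the hypothesis. For such a $Q$, Theorem 3.1 shows that the ideal law of $Q_\delta$, $\delta\ne0$, is not that of any equilibrium model. Thus a departure from equilibrium that is visible in the ideal record can be erased completely by omission. Without a restriction on the mechanism, no amount of apparent data at one resolution can confirm that the ideal law is an equilibrium law.

## 4. Estimation.

Suppose that the thresholds are known and that we observe $N$ consecutive apparent cycles, each consisting of an opening and a closing. We say that a family of laws indexed by $\vartheta\in\Theta$ is *identified to first order* if two conditions hold. First, distinct points of $\Theta$ give distinct laws. Second, at no point of $\Theta$ is there a nonzero direction in which all the joint MGFs have derivative zero.

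THEOREM 4.1. (i) *There is a single sequence of estimators $\widehat Q_N$ with the following property. For every reversible finite mechanism $Q$, each joint MGF of the ideal law of $\widehat Q_N$, at nonpositive arguments, converges in probability to that of $Q$.*

(ii) *Let $Q(\vartheta)$ be a continuously differentiable family of regular finite mechanisms with a fixed transition graph, defined on a neighbourhood of a compact set $\Theta\subset\mathbf R^s$. Suppose that $Q_{oc}(\vartheta)$ has constant rank. If the ideal laws are identified to first order, then so are the apparent laws. In that case there is an estimator, based on finitely many empirical MGF values, for which $\sqrt N(\widehat\vartheta_N-\vartheta)$ is asymptotically normal at every interior point of $\Theta$.*

REMARK 4.1. The estimator in part (i) uses neither the scheme nor a bound on the number of states. We claim no uniform rate for it, since the passage from (5) to $a_{oc}$ and $b_{oc}$ involves analytic continuation. All our results concern sharp thresholds and two conductance levels. We do not know whether bounded rates are needed in Theorem 3.1 when the gateway spaces are infinite-dimensional.

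## APPENDIX

PROOF OF THEOREM 2.1. (i) The norm $\|k\|_\theta=\int_0^\infty e^{\theta t}\|k(t)\|\,dt$ is submultiplicative under convolution. Choose $\theta_0$ so that this norm is less than $1/4$ for each of the four kernels

$$f_{oc},\qquad f_{co},\qquad f_{oc}(\tau_o+\cdot),\qquad f_{co}(\tau_c+\cdot).\tag{7}$$

For $\theta<\theta_0$, all the geometric series below then converge in this norm.

Since $\Phi^U_{co}=\Phi_{co}-\Phi^D_{co}$ and $\Phi_{oc}(I-\Phi_{co}\Phi_{oc})^{-1}=(I-\Phi_{oc}\Phi_{co})^{-1}\Phi_{oc}$, we have

$$I-\Phi^U_{co}\Phi_{oc}=(I+e^{\theta\tau_c}A_{co}\Phi_{oc})(I-\Phi_{co}\Phi_{oc}).$$

Substitution in (1) gives (4). The $k$th term of (4) is the transform of a function supported on $[\tau_o+k\tau_c,\infty)$, which gives (5).

It remains to prove analyticity. After narrowing the sector, the kernels (7) are holomorphic in a common sector. On each bounded part of it they are bounded by $C|t|^{\gamma-1}$, with a common $\gamma\in(0,1]$. The formula

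$$(k*k')(t)=t\int_0^1k(ut)\,k'((1-u)t)\,du$$

shows that a convolution of $n$ of these kernels is holomorphic there, and is bounded by $\{C\Gamma(\gamma)\}^n|t|^{n\gamma-1}/\Gamma(n\gamma)$. By (3), $a_{oc}$ and $b_{oc}$ are sums of such convolutions, with at most $n$ terms having $n$ factors. The sums converge locally uniformly, so they are holomorphic. This argument has not used positivity of the kernels.

(ii) Put $R_o=(-\theta I-Q_{oo})^{-1}$ and $D_o=e^{\tau_oQ_{oo}}R_o$. Since $Q_{oo}$ is bounded, self-adjoint and nonpositive, $D_o$ is positive and has a bounded inverse. Also $\Phi_{oc}=R_oQ_{oc}$ and $e^{-\theta\tau_o}\Phi^D_{oc}=D_oQ_{oc}$. Let

$$Z=Q_{oc}(I-\Phi_{co}\Phi_{oc})^{-1}=\sum_{k\ge0}Q_{oc}(R_cQ_{co}R_oQ_{oc})^k .$$

Taking adjoints term by term, and decreasing $\theta_0$ if necessary, we obtain

$$Z^*=Q_{co}(I-\Phi_{oc}\Phi_{co})^{-1}=(I-Q_{co}R_oQ_{oc}R_c)^{-1}Q_{co}.$$

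Therefore $A_{oc}=D_oZ$ and $A_{co}=D_cZ^*$, so that

$$G_o=D_o\,ZD_cZ^*,\qquad \ker G_o=\ker Z^*=\ker Q_{co}=\mathcal N_o .$$

It follows that $G_o$ is self-adjoint and nonnegative for the inner product $\langle g,D_o^{-1}g'\rangle$, whose norm is equivalent to the original one. Let $m$ exceed the spectral radius of $G_o$. By the spectral theorem, $(I-G_o/m)^ng$ converges to an element of $\mathcal N_o$ for each $g$, that is, to zero in $V_o$. The partial sums in (6) are $\{I-(I-G_o/m)^n\}\Phi_{oc}$, which proves (6).

(iii) In fixed bases, the determinants of the maps in (A2) are analytic in $\theta<0$ and are not identically zero. Outside their zeros, $A_{oc}$ and $A_{co}$ are invertible. □

We compare two models by passing to their direct sum. This is a standard device in equivalence problems for hidden Markov chains; see Ito, Amari and Kobayashi (1992) for the linear algebra of such problems. The next lemma is stated for kernels that need not be positive, because it will also be applied to derivatives.

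LEMMA A.1. *Let $f_{oc}$ and $f_{co}$ be operator-valued kernels between two Banach spaces. Suppose that they satisfy (A1) and have finite norm $\|\cdot\|_\theta$ for some $\theta$, and take $\theta_0$ sufficiently negative. Suppose that, for each $\theta$ in a dense subset of $(-\infty,\theta_0)$, there are polynomials $p_r$ with $p_r(0)=1$ such that $p_r(G_o)\to0$ and $p_r(G_c)\to0$ strongly as $r\to\infty$.*

*If a bounded functional $x$ and a vector $y$ satisfy*

$$x\,\Psi_{oc}(\theta_1)\Psi_{co}(\theta_2)\cdots\Psi_{co}(\theta_{2n})\,y=0\tag{8}$$

*for all $n\ge1$ and all $\theta_l<\theta_0$, then (8) also holds with every $\Psi$ replaced by $\Phi$.*

PROOF. Suppose that $x'\Psi_{oc}(\theta)y'=0$ for all $\theta<\theta_0$, for some $x'$ and $y'$. By uniqueness of Laplace transforms and the first line of (5), $x'a_{oc}y'$ vanishes on $(0,\tau_c)$. By analyticity it vanishes everywhere. The second line of (5) now gives the same conclusion for $x'b_{oc}y'$.

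Apply this observation to each position of (8) in turn. We find that $xWy=0$ for every alternating product $W$ of even length in which the odd-numbered factors are of the form $A_{oc}(\theta_l)$ or $B_{oc}(\theta_l)$, and the even-numbered factors are of the form $A_{co}(\theta_l)$ or $B_{co}(\theta_l)$.

Since $p_r(0)=1$, we may write $1-p_r(z)=zq_r(z)$ for a polynomial $q_r$. Then

$$\{I-p_r(G_o)\}\Phi_{oc}=q_r(A_{oc}A_{co})B_{oc}.$$

The right side is a linear combination of alternating products of $A$'s and $B$'s that begin and end with subscript $oc$. Hence (8) remains true when each $\Psi$ is replaced by an operator of this form, with $\theta_l$ in the dense set and a separate index $r$ in each position. Let these indices tend to infinity one at a time, and then use continuity in the $\theta_l$. □

PROOF OF THEOREM 3.1. *Thresholds.* Put $d_c=\Phi^D_{co}(0)\mathbf 1$. The functions $d$ and $d_c$ are bounded away from zero, by (A1) in a regular model and by boundedness of the rates in an equilibrium model. We have $\widetilde T_1>\tau_o$, and for $t>\tau_o$ the density of $\widetilde T_1$ is at least $\nu f_{oc}(t)d_c$. This function is nonnegative and analytic, and has positive integral over $(0,\infty)$. So $\tau_o$ is the left endpoint of the support of $\widetilde T_1$. The lower bound $\nu\Psi_{oc}(0)f_{co}(t)d$ identifies $\tau_c$ from $\widetilde T_2$ in the same way.

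*Removal of the truncation.* Mark the second model with primes. Take the direct sums of the kernels, acting on $V_o\oplus V_o'$ and $V_c\oplus V_c'$, and put $x=(\nu,-\nu')$ and $y=(d,d')$. By (2), condition (8) holds.

We need polynomials that serve for both summands. If both are equilibrium models, use $p_r(z)=(1-z/m)^r$ with a common $m$. For a regular summand, exclude the discrete set in Theorem 2.1(iii), and take the product of the characteristic polynomials of $G_o$ and $G_c$, scaled to equal $1$ at zero. This polynomial annihilates $G_o$ and $G_c$, and we multiply it by the polynomials for the other summand.

Lemma A.1 now gives

$$\nu Wd=\nu'W'd',\qquad W=\Phi_{oc}(\theta_1)\cdots\Phi_{co}(\theta_{2n}),\tag{9}$$

for all sufficiently negative $\theta_l$. The left side of (9) equals

$$\frac{E[\mathbf 1_L\,Y\,\mathbf 1(T_{2n}>\tau_o)]}{P(L,\,T_0>\tau_o)},\qquad Y=\exp\Big(\sum_{l=1}^{2n}\theta_lT_{l-1}\Big).$$

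This is the Laplace transform of a finite measure, so (9) extends to all $\theta_l\le0$.

*Removal of the end conditions.* Put $P=\Phi_{oc}(0)\Phi_{co}(0)$ and apply (9) to $P^kWP^l$. In the expectation above, this shifts $Y$ by $k$ cycles and the last indicator by $k+l$ cycles. Take Cesàro limits, first in $l$ and then in $k$. The ergodic theorem gives $c\,EY=c'E'Y$, where

$$c=\frac{P(L)\,P(T_0>\tau_o)}{P(L,\,T_0>\tau_o)}>0 .$$

Setting every $\theta_l=0$ gives $c=c'$. Thus all the joint MGFs of the two ideal laws agree. □

PROOF OF THEOREM 3.2. Let $r$ be the size of a largest matching between open and closed vertices of the scheme. A nonzero minor of $Q_{oc}$ or $Q_{co}$ requires a matching of the same size. Hence $\dim V_c=\operatorname{rank}Q_{oc}\le r$ and $\dim V_o=\operatorname{rank}Q_{co}\le r$. So (A2) holds if both $Q_{co}\Phi^D_{oc}(-1)$ and $Q_{oc}\Phi^D_{co}(-1)$ have rank $r$.

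For each of these two matrices, the sum of the squared minors of order $r$ is a real analytic function of the rates on the positive orthant. It suffices to find one point at which neither function vanishes.

Take symmetric rates, equal to $1$ on a largest matching and small on all other edges. Then $Q_{oc}$ has rank $r$. In the notation of the proof of Theorem 2.1(ii), $Q_{co}\Phi^D_{oc}(-1)=e^{-\tau_o}Q_{oc}^TD_oQ_{oc}$, with $D_o$ positive definite. This matrix has rank $r$, and so does its companion. □

LEMMA A.2. *In a finite model satisfying (A1), the states in which successive apparent openings begin form a stationary Markov chain, with transition matrix*

$$\operatorname{diag}(d)^{-1}\Psi_{oc}(0)\Psi_{co}(0)\operatorname{diag}(d).$$

*This chain is geometrically ergodic, and its unique stationary law is $u\mapsto\nu(u)d(u)$. In particular, $\Psi_{oc}$, $\Psi_{co}$ and $d$ determine the apparent law.*

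PROOF. The transition matrix follows from the Markov renewal property. Stationarity holds because the first-return shift on $L\cap\{T_0>\tau_o\}$ preserves the conditional measure.

Every nonzero entry of a kernel is analytic, and so is positive almost everywhere. Any path of the embedded chain can therefore occur with its first two sojourns detected and all the others undetected. Hence the column of each recurrent open state is strictly positive. Doeblin's condition gives uniqueness and geometric ergodicity, and the last assertion follows from (2). □

PROOF OF THEOREM 3.3. We find a perturbation which leaves (1) unchanged, and then attach hidden marks to $Q$ so that the perturbation becomes available. In this proof a hat denotes the transform $\int_0^\infty e^{\theta t}(\cdot)\,dt$. Superscripts $U$ and $D$ on a kernel denote its parts below and above the relevant threshold.

*Step 1: an invisible perturbation.* Suppose that a finite model admits integrable column-vector functions $\boldsymbol\xi(t)$ on the open states and $\boldsymbol\eta(t)$ on the closed states, such that

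$$f_{co}*\boldsymbol\xi=\boldsymbol\eta,\qquad f^D_{co}*\boldsymbol\xi=0,\qquad (f^U_{oc}*\boldsymbol\eta)(t)=\boldsymbol\xi(t)\quad(t>\tau_o).\tag{10}$$

Put $\boldsymbol\Delta=\boldsymbol\xi-f_{oc}*\boldsymbol\eta$. For a constant row vector $w$, replace $f_{oc}$ by $f^\delta_{oc}=f_{oc}+\delta\boldsymbol\Delta w$, and leave $f_{co}$ unchanged.

By the last condition in (10), $\boldsymbol\xi-f^U_{oc}*\boldsymbol\eta$ vanishes above $\tau_o$. Also $f^D_{oc}*\boldsymbol\eta$ vanishes below $\tau_o$. Using $\Phi_{co}\hat{\boldsymbol\xi}=\hat{\boldsymbol\eta}$, we obtain

$$\Phi^{U,\delta}_{oc}=\Phi^U_{oc}+\delta(I-\Phi^U_{oc}\Phi_{co})\hat{\boldsymbol\xi}w,\qquad \Phi^{D,\delta}_{oc}=\Phi^D_{oc}(I-\delta\hat{\boldsymbol\eta}w).\tag{11}$$

The first two conditions in (10) give $\Phi^U_{co}\hat{\boldsymbol\xi}=\hat{\boldsymbol\eta}$. Hence

$$I-\Phi^U_{co}\Phi^\delta_{oc}=(I-\Phi^U_{co}\Phi_{oc})(I-\delta\hat{\boldsymbol\eta}w).$$

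By (11), the factor $I-\delta\hat{\boldsymbol\eta}w$ cancels in (1), so $\Psi^\delta_{oc}=\Psi_{oc}$. Again by (11),

$$\Psi_{co}(I-\Phi^{U,\delta}_{oc}\Phi_{co})=\Phi^D_{co}-\delta\,\Phi^D_{co}\hat{\boldsymbol\xi}w\Phi_{co}=\Phi^D_{co},$$

so $\Psi^\delta_{co}=\Psi_{co}$. If in addition $\int\boldsymbol\eta=0$, then (11) gives $d^\delta=d$.

*Step 2: scalar ingredients.* Put $a=\max(|q_{ii}|,|q_{jj}|)$ and $\kappa=\min(q_{ij},q_{ji})/4$. Sojourns with no internal transitions give the bounds

$$f_{oc}(i,j;t)\ge4\kappa e^{-at},\qquad f_{co}(j,i;t)\ge4\kappa e^{-at}.\tag{12}$$

Let $\mathcal P$ be the linear span of the functions $t^ne^{-bt}$, with $n$ a nonnegative integer and $b>a$. Give it the norm $\|g\|=\sup_te^{at}|g(t)|$. The space $\mathcal P$ is closed under differentiation and convolution. By the Stone–Weierstrass theorem, it is dense among the continuous functions with $e^{at}g(t)\to0$.

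For $l=1,2$, let $\mu_l=a+l$ and $k_l(t)=\kappa e^{-\mu_lt}$. Choose $\rho_1,\rho_2$ so that

$$\rho_1+\rho_2=1,\qquad \rho_1e^{-\mu_1\tau_c}+\rho_2e^{-\mu_2\tau_c}=0.$$

For a number $R\ge a$ to be fixed below, set

$$\eta(t)=\frac{d}{dt}\{e^{-(R+1)t}(1-e^{-t})^2\},\qquad \xi_l=\frac{\rho_l}{\kappa}(\eta'+\mu_l\eta)\quad(l=1,2),\qquad \xi_0=0 .$$

Then $\eta$ is a linear combination of $e^{-(R+r)t}$, $r=1,2,3$, and $\eta(0)=\int\eta=\int\xi_l=0$. Integration by parts gives $k_l*\xi_l=\rho_l\eta$. The kernel $k_l^D$ is $e^{-\mu_l\tau_c}k_l$ delayed by $\tau_c$. Therefore

$$k_1*\xi_1+k_2*\xi_2=\eta,\qquad k_1^D*\xi_1+k_2^D*\xi_2=0.\tag{13}$$

We next find $g_1,g_2\in\mathcal P$ with $\|g_l\|<\kappa$ and

$$\int_0^{\tau_o}e^{(R+r)t}g_l(t)\,dt=c_{lr}:=\frac{\rho_l}{\kappa}(\mu_l-R-r),\qquad r=1,2,3.\tag{14}$$

Fix continuous functions $v_1,v_2,v_3$, supported in $[\tau_o/2,\tau_o]$, such that $\int e^{rt}v_{r'}(t)\,dt=\mathbf 1(r=r')$. The function $e^{-Rt}\sum_rc_{lr}v_r(t)$ satisfies (14) and has norm $O(Re^{-R\tau_o/2})$. Fix $R$ so large that this norm is less than $\kappa/2$.

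Now approximate that function from $\mathcal P$. The three functionals in (14) are continuous, and are linearly independent on the dense subspace $\mathcal P$. An arbitrarily small correction within $\mathcal P$ therefore restores (14) exactly. This produces $g_1$ and $g_2$.

Finally, choose a nonzero $g_0\in\mathcal P$ with $\|g_0\|<\kappa$, for which $\int_0^\infty g_0$ and the three integrals in (14) all vanish. This is possible because $\mathcal P$ is infinite-dimensional. Comparing coefficients of $e^{-(R+r)t}$ gives

$$(g_l^U*\eta)(t)=\xi_l(t),\qquad t>\tau_o,\quad l=0,1,2.\tag{15}$$

Put $\Delta_l=\xi_l-g_l*\eta$. Each $\Delta_l$ lies in $\mathcal P$ and has integral zero. Moreover $\Delta_0=-g_0*\eta\not\equiv0$.

*Step 3: the marked model.* Give each open state $u$ a mark $\sigma=(\sigma_1,\sigma_2)\in\{\pm1\}^2$, and each closed state $v$ a mark $\epsilon\in\{\pm1\}$. With $\chi=\mathbf 1(u=i,\,v=j)$, define kernels

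$$F^\delta_{oc}((u,\sigma),(v,\epsilon))=\tfrac12\big[f_{oc}(u,v)+\chi\epsilon(g_0+\sigma_1g_1+\sigma_2g_2)+\chi\delta(\Delta_0+\sigma_1\Delta_1+\sigma_2\Delta_2)\big],$$

$$F_{co}((v,\epsilon),(u,\sigma))=\tfrac14\big[f_{co}(v,u)+\chi\epsilon(\sigma_1k_1+\sigma_2k_2)\big].$$

Let $|\delta|<\delta_0:=\kappa/\sum_l\|\Delta_l\|$. By (12), all the modified entries are strictly positive. Every row has total mass one, and the embedded chain has one recurrent class. Thus we have a finite model satisfying (A1).

When $\delta=0$, summing over the new mark returns the original kernel, whatever the old mark. So the marked model then has the same ideal law as $Q$, and hence the same apparent law.

For the model with $\delta=0$, take

$$\boldsymbol\xi(u,\sigma)=\mathbf 1(u=i)(\sigma_1\xi_1+\sigma_2\xi_2),\qquad \boldsymbol\eta(v,\epsilon)=\mathbf 1(v=j)\,\epsilon\eta,\qquad w(v,\epsilon)=\tfrac12\mathbf 1(v=j).$$

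Summing over marks gives

$$(F_{co}*\boldsymbol\xi)(v,\epsilon)=\mathbf 1(v=j)\,\epsilon\,(k_1*\xi_1+k_2*\xi_2),$$

$$(F^0_{oc}*\boldsymbol\eta)(u,\sigma)=\mathbf 1(u=i)(g_0+\sigma_1g_1+\sigma_2g_2)*\eta,$$

and the same formulae hold for the truncated kernels. Thus (13) and (15) give (10), and $F^\delta_{oc}=F^0_{oc}+\delta\boldsymbol\Delta w$. By Step 1 and Lemma A.2, the apparent law does not depend on $\delta$.

Let $\varphi$ be the law of $J_0$ under $Q$. Since $\int g_0=\int\Delta_l=0$, the embedded chain preserves uniformly distributed marks. Its stationary law on open states is therefore $\varphi(u)/4$, for every $\delta$. It follows that the ideal open time density is $p+\delta h$, with $h=\varphi(i)\Delta_0$. Here $\varphi(i)>0$, because $q_{ji}>0$.

*Step 4: realization by a finite mechanism.* We use the following theorem of O'Cinneide (1990). A probability density on $(0,\infty)$ with rational Laplace transform is of phase type if and only if it is continuous and strictly positive there and its transform has a unique pole of maximal real part.

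Each nonzero entry of $f_{oc}$ or $f_{co}$ is a multiple of a phase-type density. For the two entries in (12), the dominant pole is at least $-a$. The functions added to them in Step 3 have all their poles strictly to the left of $-a$, and positivity has been preserved. So each nonzero entry of $F^\delta_{oc}$ and $F_{co}$ is also a multiple of a phase-type density.

Now construct a Markov chain as follows. On entry to a recurrent marked state, choose the next marked state according to the embedded chain. Then run a phase-type representation of the corresponding sojourn time, with all its phases labelled open or closed as appropriate. After inaccessible phases are discarded, this is a finite mechanism $Q_\delta$ with the ideal law of the marked model. □

PROOF OF THEOREM 4.1. Enumerate the functions $\exp(\sum_{l\le2n}\theta_lt_l)$, with rational $\theta_l\le0$, as $h_1,h_2,\ldots$, in such a way that $h_k$ involves at most $k$ cycles. Let $m_k(Q)$ be the mean of $h_k$ under the apparent law. Let $\widehat m_k$ be its average over all available blocks of consecutive cycles, with $\widehat m_k=0$ if $k>N/2$.

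By Lemma A.2, $\operatorname{var}\widehat m_k\le C_Qk/N$, and any fixed finite set of the $\widehat m_k$ obeys the central limit theorem. The same lemma and (2) show that each $m_k$ is a smooth function of the rates on a fixed transition graph.

(i) Put $\rho(m,m')=\sum_k2^{-k}|m_k-m_k'|$. Then $E\rho(\widehat m,m(Q))=O(N^{-1/2})$. Let $\mathcal Q_j$ be the compact set of reversible mechanisms with at most $j$ states and with all nonzero rates in $[1/j,j]$. Take the least $j$ for which

$$\min_{Q'\in\mathcal Q_j}\rho(\widehat m,m(Q'))\le N^{-1/3},$$

and let $\widehat Q_N$ be a measurable minimizer. If there is no such $j$, define $\widehat Q_N$ arbitrarily.

Let $j_0$ be the least index for which $\mathcal Q_{j_0}$ contains a mechanism with the true apparent law. For $j<j_0$, compactness puts $m(\mathcal Q_j)$ at a positive distance from $m(Q)$. So $j_0$ is selected with probability tending to one, and $\rho(m(\widehat Q_N),m(Q))\to0$ in probability. By compactness again, $\widehat Q_N$ approaches the set of members of $\mathcal Q_{j_0}$ having the true apparent law. By Theorem 3.1 all of these have the true ideal law, and the assertion follows by continuity.

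(ii) Distinct points have distinct apparent laws, by Theorem 3.1. Suppose that at some point of $\Theta$ all the apparent MGFs have zero derivative in some direction. Denote this derivative by a dot, and for a matrix $M(\vartheta)$ write

$$M^\sharp=\begin{pmatrix}M&\dot M\\0&M\end{pmatrix}.$$

The operation $\sharp$ respects products, inverses, truncation and transforms.

By (A2), $Q_{oc}$ and $Q_{co}$ have the same rank, which is constant. Locally we may therefore choose continuously differentiable bases of $V_o$ and $V_c$. In these bases $f^\sharp_{oc}$ and $f^\sharp_{co}$ are entire and exponentially bounded. The matrices $G_o^\sharp$ and $G_c^\sharp$ are invertible whenever $G_o$ and $G_c$ are.

Apply Lemma A.1, using characteristic polynomials as before, with $x$ the first row of $\nu^\sharp$ and $y$ the second column of $d^\sharp$. It shows that $\nu Wd$ has zero derivative for each product $W$ in (9). This extends to all $\theta_l\le0$, since the functions concerned are rational in the $\theta_l$.

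The matrix $P=\Phi_{oc}(0)\Phi_{co}(0)$ has the simple eigenvalue $1$, with spectral projection $\Pi=\mathbf 1\varphi$, where $\varphi$ is the law of $J_0$. Differentiating the contour integral for $\Pi$ shows that $\Pi^\sharp$ is the spectral projection of $P^\sharp$ at $1$. It is therefore a polynomial in $P^\sharp$. Hence

$$\nu\Pi W\Pi d=(\nu\mathbf 1)(\varphi d)\,\varphi W\mathbf 1$$

has zero derivative. Taking $W=P$ shows that the positive factor $(\nu\mathbf 1)(\varphi d)$ has zero derivative. So every ideal MGF $\varphi W\mathbf 1$ has zero derivative, and by hypothesis the direction is zero. Thus the apparent laws are identified to first order.

By continuity in the $\theta_l$, rational arguments suffice. Each point of $\Theta$ therefore has a neighbourhood on which finitely many of the $m_k$ define an injective map with derivative of full rank. Cover $\Theta$ by finitely many such neighbourhoods. The pairs of points that lie in no common neighbourhood form a compact set, and finitely many further $m_k$ separate them.

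Thus for some $K$, the map $\mathbf m=(m_1,\ldots,m_K)$ is injective on $\Theta$ and its derivative $H$ has full rank. Let $\widehat\vartheta_N$ minimize $|\widehat{\mathbf m}-\mathbf m(\vartheta)|^2$ over $\Theta$. This estimator is consistent, and at an interior point the normal equations give

$$\sqrt N(\widehat\vartheta_N-\vartheta)=(H^TH)^{-1}H^T\sqrt N\{\widehat{\mathbf m}-\mathbf m(\vartheta)\}+o_P(1).$$

The central limit theorem completes the proof. □
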